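\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{a4wide}
\usepackage[sc]{mathpazo}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cPr}{{\cP_{2,\rho}^r(\R^d)}}
\DeclareMathOperator{\di}{div}

\title{Brake orbits and heteroclinic connections for first order\\ Mean Field Games via monotonicity of the minimal energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Cesaroni and Cirant on first order variational MFG with a density constraint and a symmetric double-well potential. These state that there are periodic minimizers which stay near the wells outside transition layers of bounded length, and that they converge to a minimal heteroclinic connection as the period diverges. The proof rests on one observation: the minimal energy on a quarter of a period is a bounded nondecreasing function of the period, and its increments bound the energy that a minimizer spends away from the transitions. No cut argument and no Wasserstein geodesics are needed.

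\medskip

\noindent
{\footnotesize \textbf{AMS-Subject Classification}}. {\footnotesize 49N80, 37J46, 37J51, 49Q22, 35Q89}
\end{abstract}

\tableofcontents

\section{Introduction}

Mean field games (MFG), introduced in \cite{HMC, LL}, model Nash equilibria in populations of infinitely many identical agents. When the dynamics is deterministic and the Hamiltonian is quadratic, the value function $u$ and the population density $m$ solve
\begin{equation}\label{mfg}
\begin{cases}
-\partial_t u+\frac12|\nabla u|^2=f(x,m),\\
\partial_t m-\di(m\nabla u)=0.
\end{cases}
\end{equation}
If $f$ is the derivative of a potential $\cW$ on the space of probability measures, then \eqref{mfg} is the formal optimality system for the energy
\begin{equation}\label{energy}
A_I(m,w):=\int_I\left(\int_{\R^d}\frac{|w(t,x)|^2}{2m(t,x)}\,dx+\cW(m(t))\right)dt,\qquad I\subseteq\R\ \text{an interval},
\end{equation}
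under the constraint $-\partial_tm+\di w=0$. Its first term is the kinetic energy of Benamou and Brenier \cite{bb}, so $A_I$ is an action functional for curves in the Wasserstein space $(\cP_2(\R^d),d_2)$.

When $f$ is not monotone, equilibria may keep oscillating for all times. Second order examples are given in \cite{c19, cn}. For first order games, Cesaroni and Cirant \cite{cc} constructed periodic orbits and heteroclinic connections when $\cW$ has two symmetric wells and the density is bounded by a constant $\rho>0$. The purpose of this note is to prove their two main results, under the same assumptions, by a simpler argument.

\smallskip

We recall the setting of \cite{cc}. Let $\cPr$ be the set of measures in $\cP_2(\R^d)$ with a density bounded by $\rho$; we identify such measures with their densities. The class $\cK^\rho$ of admissible flows consists of the couples $(m,w)$ such that
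\begin{itemize}
\item $m\in C(\R,\cP_2(\R^d))$ and $m(t)\in\cPr$ for every $t$;
\item $w=vm$ for a Borel vector field $v$, and $|w|^2/m:=|v|^2m$ is integrable on $I\times\R^d$ for every bounded interval $I$;
\item $-\partial_tm+\di w=0$ in the sense of distributions on $\R\times\R^d$.
\end{itemize}
The potential $\cW:\cPr\to[0,\infty)$ has two wells: there are nonempty $d_2$-compact sets $\cM^+,\cM^-\subset\cPr$ with
\begin{equation}\label{z}\tag{\textbf{Z}}
\{\cW=0\}=\cM:=\cM^+\cup\cM^-,\qquad 2q_0:=d_2(\cM^+,\cM^-)>0.
\end{equation}
Moreover, for some $C_\cW>0$ and all $\mu_n,\mu\in\cPr$,
\begin{gather}
d_p(\mu_n,\mu)\to0\ \text{ for some } p\in[1,2)\quad\Longrightarrow\quad \cW(\mu)\le\liminf_n\cW(\mu_n),\label{lsc}\tag{\textbf{lsc}}\\
C_\cW^{-1}\int_{\R^d}|x|^2d\mu-C_\cW\le\cW(\mu)\le C_\cW\Big(1+\int_{\R^d}|x|^2d\mu\Big),\label{b}\tag{\textbf{BDD}}\\
\cW(\mu_n)\to0\quad\Longrightarrow\quad d_2(\mu_n,\cM)\to0.\label{c}\tag{\textbf{CON}}
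\end{gather}
Finally, there is a reflection $\gamma$ of $\R^d$ such that
\begin{equation}\label{rif}\tag{\textbf{REF}}
\cW(\gamma_\#\mu)=\cW(\mu)\quad\text{for all }\mu\in\cPr,\qquad \cM^+=\gamma_\#\cM^-.
\end{equation}
These five assumptions are in force throughout the paper. We minimize $J_T:=A_{[0,T]}$ and $J:=A_\R$ respectively on
\begin{align*}
\cK_T^{\rho,S}&:=\Big\{(m,w)\in\cK^\rho \ T\text{-periodic}:\ m\big(\tfrac T4+t\big)=m\big(\tfrac T4-t\big),\ m(-t)=\gamma_\#m(t)\ \ \forall t\Big\},\\
\cK^{\rho,S}&:=\Big\{(m,w)\in\cK^\rho:\ m(-t)=\gamma_\#m(t)\ \ \forall t,\quad J(m,w)<\infty\Big\}.
\end{align*}
Reflecting a flow by $\gamma$ preserves these classes and the energy, and exchanges the wells. To fix the labels, we call a flow in $\cK_T^{\rho,S}$ \emph{oriented} if
\[
d_2\big(m(T/4),\cM^+\big)\le d_2\big(m(T/4),\cM^-\big).
\]
Either a flow or its mirror image is oriented.

The first result, proved in Section \ref{secper}, concerns brake orbits. It contains \cite[Theorem 1.1]{cc}.

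\begin{theorem}\label{teo1}
Assume \eqref{z}, \eqref{lsc}, \eqref{b}, \eqref{c} and \eqref{rif}. For every $T>0$, $J_T$ has an oriented minimizer in $\cK_T^{\rho,S}$. For every $q\in(0,q_0)$ there is $s=s(q)>0$ such that, whenever $T\ge\bar T(q):=4(s+1)$, every oriented minimizer $(m^T,w^T)$ satisfies
\begin{equation}\label{near}
\begin{cases}
d_2(m^T(t),\cM^+)<q&\forall t\in\left[s,\frac T2-s\right],\\[2pt]
d_2(m^T(t),\cM^-)<q&\forall t\in\left[-\frac T2+s,-s\right].
\end{cases}
\end{equation}
\end{theorem}

The second result, proved in Section \ref{sechet}, describes the limit $T\to\infty$. It contains \cite[Theorem 1.2]{cc}.

\begin{theorem}\label{teo2}
Assume \eqref{z}, \eqref{lsc}, \eqref{b}, \eqref{c} and \eqref{rif}.
\begin{itemize}
\item[a)] $J$ has a minimizer in $\cK^{\rho,S}$.
\item[b)] For each $T>0$ let $(m^T,w^T)$ be an oriented minimizer of $J_T$ in $\cK_T^{\rho,S}$. Then
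\[
\lim_{T\to\infty}d_2\big(m^T(T/4),\cM^+\big)=0=\lim_{T\to\infty}d_2\big(m^T(-T/4),\cM^-\big).
\]
Every sequence $T_n\to\infty$ has a subsequence along which
\[
\begin{split}
&m^{T_n}\to\hat m\quad\text{locally uniformly in $C(\R,\cP_p(\R^d))$ for all $p\in[1,2)$},\\
&w^{T_n}\rightharpoonup\hat w\quad\text{weakly in $L^2([-L,L]\times\R^d)$ for all $L>0$}.
\end{split}
\]
The limit $(\hat m,\hat w)$ minimizes $J$ in $\cK^{\rho,S}$, and
\[
J(\hat m,\hat w)=\frac12\lim_{T\to\infty}J_T(m^T,w^T),\qquad \lim_{t\to\pm\infty}d_2(\hat m(t),\cM^\pm)=0.
\]
\end{itemize}
\end{theorem}

The main point is that $s$ in \eqref{near} does not depend on $T$. In \cite{cc} this is obtained by the method of Fusco, Gronchi and Novaga \cite{fgn}, who proved the finite dimensional analogue of both theorems. One shows that a curve which comes very close to a well, leaves it and then returns can be replaced by a cheaper one (\cite[Lemma 2.1]{fgn}, \cite[Lemma 3.4]{cc}). This cut argument goes back to an idea of Sourdis \cite{sourdis}. It involves two radii and several exit times, and in $\cPr$ it uses geodesics, which respect the density constraint by McCann's displacement convexity \cite{mccann}. In \cite{cc} the minimal heteroclinic is then found by a second minimization, and compared with the periodic orbits. Other approaches to connecting orbits use a weighted length \cite{ms} or prescribe the mechanical energy \cite{amz}; they address different minimization problems.

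\smallskip

Our argument makes no modification of the curve near the wells. Let $e(L)$ be the least energy on $[0,L]$ of a flow which starts from a $\gamma$-invariant measure, the right endpoint being free. The function $e$ is nondecreasing and bounded, so it has a finite limit $e_\infty$. A periodic minimizer spends exactly $e(T/4)$ on $[0,T/4]$. Like any other competitor, it spends at least $e(s)$ on $[0,s]$. Therefore
\begin{equation}\label{tail}
A_{[s,T/4]}(m^T,w^T)\le e(T/4)-e(s)\le e_\infty-e(s)\qquad\text{for } 0<s<T/4.
\end{equation}
The right-hand side does not depend on $T$ and vanishes as $s\to\infty$. Since a flow with small energy stays near one well, \eqref{near} follows. The same function gives the lower bound $J\ge2e_\infty$ on $\cK^{\rho,S}$, so that limits of periodic minimizers are automatically minimal, and both items of Theorem \ref{teo2} are obtained at once.

The remaining ingredients are known. The symmetric classes come from \cite{fgn, cc}, and Lemma \ref{compact} is the direct method as used in \cite{cc}. Lemma \ref{small} is a ``clearing-out'' statement of the usual kind, see \cite{sourdis} and the references therein. The monotonicity of the value in the time horizon, for a nonnegative cost and a free endpoint, is a classical fact of dynamic programming; for the relation between long time limits of values and turnpike properties see e.g.\ \cite{ekpz}. Interpolating between two laws by means of independent random variables, as in Lemma \ref{bounded}, is also a familiar device. Our contribution is the use of \eqref{tail} in place of the cut argument, which we have not found in the literature on this problem. The interpretation of minimizers as Nash equilibria and the example with Riesz interactions are separate parts of \cite{cc}, and we do not revisit them.

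\subsection*{Notation}
We write $d_p$ for the $p$-Wasserstein distance, $|E|$ for the Lebesgue measure of $E$, and $d_2(\mu,\cM)=\inf_{\nu\in\cM}d_2(\mu,\nu)$. A measure $\mu$ is \emph{symmetric} if $\gamma_\#\mu=\mu$.

\section{Flows in the Wasserstein space}\label{secwas}

We use only the following standard facts from optimal transport.

\begin{itemize}
\item[(W1)] \cite[Propositions 7.1.3 and 7.1.5]{ags}. The distance $d_2$ is jointly lower semicontinuous under narrow convergence. For $C>0$ and $p\in[1,2)$, the set $\{\mu\in\cP_2(\R^d):\int|x|^2d\mu\le C\}$ is $d_p$-compact, and on it $d_p$ induces narrow convergence.
\item[(W2)] \cite[Theorem 8.3.1]{ags}. If $(m,vm)\in\cK^\rho$, then $d_2(m(t_1),m(t_2))\le\int_{t_1}^{t_2}\|v(t)\|_{L^2(m(t))}dt$ for $t_1<t_2$. Conversely, if $m:\R\to\cP_2(\R^d)$ is Lipschitz and is constant on both sides of a bounded interval, there is a Borel field $v$ such that $-\partial_tm+\di(vm)=0$ and $\|v(t)\|_{L^2(m(t))}\le|m'|(t)$ for a.e.\ $t$, where $|m'|$ is the metric derivative.
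\end{itemize}
By (W2) and the Cauchy--Schwarz inequality, every $(m,w)\in\cK^\rho$ satisfies
\begin{equation}\label{holder}
d_2^2(m(t_1),m(t_2))\le2\,|t_1-t_2|\,A_I(m,w)\qquad\text{for all }t_1,t_2\in I.
\end{equation}

The class $\cK^\rho$ is invariant under time translations, under the time reversal $(m,w)\mapsto(m(-t),-w(-t))$, and under the mirror map $(m,w)\mapsto(m(t,\gamma x),R\,w(t,\gamma x))$, where $R$ is the linear part of $\gamma$. These operations preserve the energy on corresponding intervals, the last one by \eqref{rif}. Flows can also be glued at times where their densities agree, because for continuous $m$ the continuity equation is equivalent to
\[
\int_{\R^d}\varphi\,\big(m(t_2)-m(t_1)\big)\,dx=-\int_{t_1}^{t_2}\!\int_{\R^d}\nabla\varphi\cdot w\,dx\,dt\qquad\forall\varphi\in C_c^\infty(\R^d),\ t_1<t_2.
\]

\begin{lemma}\label{compact}
Let $(m_n,w_n)\in\cK^\rho$ satisfy $\sup_nA_{[-L,L]}(m_n,w_n)<\infty$ for every $L>0$. Then a subsequence converges, in the sense of Theorem \ref{teo2} b), to some $(m,w)\in\cK^\rho$. Along it,
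\[
A_I(m,w)\le\liminf_nA_I(m_n,w_n)\qquad\text{for every bounded interval } I.
\]
\end{lemma}

\begin{proof}
Fix $L$. There are $t_n\in[-L,L]$ such that $\cW(m_n(t_n))$ is bounded. By \eqref{b} and \eqref{holder}, on $[-L,L]$ the curves $m_n$ have uniformly bounded second moments and are uniformly H\"older continuous for $d_2$, hence for $d_p$. Moreover $|w_n|^2\le\rho|w_n|^2/m_n$, so $w_n$ is bounded in $L^2([-L,L]\times\R^d)$. By (W1), the Ascoli--Arzel\`a theorem, weak compactness and a diagonal argument in $L$ and $p$, a subsequence converges as stated. The density bound and the continuity equation pass to the limit. By (W1) so do the bounds on the moments and the H\"older estimate, so that $m\in C(\R,\cP_2(\R^d))$.

Let $I$ be a bounded interval, which we may take open, and let $\kappa=\liminf_n\int_I\int|w_n|^2/m_n$. For $\phi\in C_c(I\times\R^d;\R^d)$, the Cauchy--Schwarz inequality gives
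\[
\Big|\int_I\!\int\phi\cdot w\Big|^2=\lim_n\Big|\int_I\!\int\phi\cdot w_n\Big|^2\le\kappa\,\lim_n\int_I\!\int|\phi|^2m_n=\kappa\int_I\!\int|\phi|^2m.
\]
By the Riesz representation theorem, $w=vm$ on $I\times\R^d$ with $\int_I\int|v|^2m\le\kappa$. Thus $(m,w)\in\cK^\rho$ and the kinetic term is lower semicontinuous. For the potential term use \eqref{lsc} and Fatou's lemma.
\end{proof}

\section{Periodic brake orbits}\label{secper}

For $L>0$ define
\[
e(L):=\inf\big\{A_{[0,L]}(m,w):\ (m,w)\in\cK^\rho,\ m(0)\text{ is symmetric}\big\}.
\]
The competitors do not depend on $L$ and the integrand in \eqref{energy} is nonnegative, so $e$ is nondecreasing. By translation and time reversal, for every $(m,w)\in\cK^\rho$,
\begin{equation}\label{lower}
m(t_0)\text{ symmetric}\quad\Longrightarrow\quad A_{[t_0,t_0+L]}(m,w)\ge e(L)\quad\text{and}\quad A_{[t_0-L,t_0]}(m,w)\ge e(L).
\end{equation}

\begin{lemma}\label{bounded}
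$e_\infty:=\lim_{L\to\infty}e(L)$ is finite.
\end{lemma}

\begin{proof}
Take $\mu\in\cM^+$ and the symmetric measure $\nu=\frac12(\mu+\gamma_\#\mu)\in\cPr$. Let $X,Y$ be independent random variables with laws $\mu,\nu$, and let $m(t)$ be the law of
\[
Z_t=a(t)X+a(2-t)Y,\qquad a(t):=\min\{1,\max\{t,0\}\}.
\]
Then $m(t)=\nu$ for $t\le0$ and $m(t)=\mu$ for $t\ge2$. At each time one of the two coefficients equals $1$, so $m(t)$ is the convolution of $\mu$ or $\nu$ with a probability measure, and $m(t)\le\rho$. The map $t\mapsto Z_t$ is bounded and Lipschitz in $L^2$, so $m$ has bounded second moments and is Lipschitz for $d_2$. By (W2) there is $w$, vanishing for $t\notin[0,2]$, such that $(m,w)\in\cK^\rho$. Since $\cW(\mu)=0$, we get $e(L)\le A_{[0,2]}(m,w)$ for all $L$, and this is finite by \eqref{b}.
\end{proof}

Next we identify the periodic problem with four copies of the problem defining $e$.

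\begin{proposition}\label{quarter}
Let $T=4L>0$. Then $J_T$ attains its minimum in $\cK_T^{\rho,S}$, and this minimum is $4e(L)$. Every minimizer satisfies
\begin{equation}\label{exact}
A_{[0,L]}(m,w)=A_{[-L,0]}(m,w)=e(L).
\end{equation}
\end{proposition}

\begin{proof}
If $(m,w)\in\cK_T^{\rho,S}$, then $m(0)=m(2L)$ is symmetric. By \eqref{lower}, the energy is at least $e(L)$ on each of the intervals $[-L,0]$, $[0,L]$, $[L,2L]$, $[2L,3L]$, which make up a period. Hence $J_T(m,w)\ge4e(L)$, and equality implies \eqref{exact}.

Conversely, take a competitor $(m,w)$ for $e(L)$ and restrict it to $[0,L]$. Extend it to $[-L,0]$ by time reversal and the mirror map, so that $m(-t)=\gamma_\#m(t)$; the two pieces match because $m(0)$ is symmetric. Extend it to $[L,3L]$ by time reversal about $L$, so that $m(2L-t)=m(t)$. Now $m(3L)=m(-L)$, and we extend periodically. The relation $m(2L-t)=m(t)$ then holds for all $t$. So does $m(-t)=\gamma_\#m(t)$, since for $t\in[L,3L]$ we have $m(-t)=m(t-2L)=\gamma_\#m(2L-t)=\gamma_\#m(t)$. We have built an element of $\cK_T^{\rho,S}$ with energy $4A_{[0,L]}(m,w)$. Hence $\inf J_T=4e(L)$.

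By periodicity, Lemma \ref{compact} applies to a minimizing sequence. Periodicity and the symmetries pass to the limit, which is therefore a minimizer.
\end{proof}

The last ingredient holds for all flows, minimizing or not.

\begin{lemma}\label{small}
For every $q\in(0,q_0)$ there is $\eps>0$ with the following property. If $(m,w)\in\cK^\rho$, $I$ is a closed interval of length at least $1$ and $A_I(m,w)\le\eps$, then either $d_2(m(t),\cM^+)<q$ for all $t\in I$, or $d_2(m(t),\cM^-)<q$ for all $t\in I$.
\end{lemma}

\begin{proof}
By \eqref{c} we can choose $\eps\in(0,q^2/8]$ such that $\cW(\mu)\le\eps$ implies $d_2(\mu,\cM)<q/2$. Each $t\in I$ belongs to a subinterval of length $1$, and this contains a time $\tau$ with $\cW(m(\tau))\le\eps$. By \eqref{holder},
\[
d_2(m(t),\cM)\le\sqrt{2\eps}+d_2(m(\tau),\cM)<q.
\]
The open $q$-neighborhoods of $\cM^+$ and $\cM^-$ are disjoint by \eqref{z}, so the connected set $m(I)$ lies in one of them.
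\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
A minimizer exists by Proposition \ref{quarter}, and we orient it by taking its mirror image if necessary.

Given $q$, let $\eps$ be as in Lemma \ref{small}. By Lemma \ref{bounded} there is $s>0$ with $e_\infty-e(s)\le\eps$. Let $L=T/4\ge s+1$ and let $(m^T,w^T)$ be an oriented minimizer. By \eqref{exact} and \eqref{lower},
\[
A_{[s,L]}(m^T,w^T)=e(L)-A_{[0,s]}(m^T,w^T)\le e_\infty-e(s)\le\eps.
\]
By Lemma \ref{small}, on $[s,L]$ the curve $m^T$ stays at distance less than $q$ from a single well. This well is the one nearer to $m^T(L)$, namely $\cM^+$. The symmetry about $L$ extends the estimate to $[s,T/2-s]$. The second line of \eqref{near} follows from $m^T(-t)=\gamma_\#m^T(t)$ and \eqref{rif}.
\end{proof}

\section{Heteroclinic connections}\label{sechet}

\begin{proof}[Proof of Theorem \ref{teo2}]
We prove the two items together.

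\smallskip
{\it Step 1: existence and minimality of the limit.} By \eqref{lower}, every $(m,w)\in\cK^{\rho,S}$ satisfies $J(m,w)\ge2e(L)$ for all $L$. Hence
\begin{equation}\label{lowerJ}
J\ge2e_\infty\qquad\text{on }\cK^{\rho,S}.
\end{equation}
On the other hand, \eqref{exact} gives $A_{[-L,L]}(m^T,w^T)\le2e(T/4)\le2e_\infty$ whenever $T\ge4L$. So Lemma \ref{compact} applies along any sequence $T_n\to\infty$. It yields a subsequence converging as stated to some $(\hat m,\hat w)\in\cK^\rho$, with $\hat m(-t)=\gamma_\#\hat m(t)$ and $A_{[-L,L]}(\hat m,\hat w)\le2e_\infty$ for all $L$. Thus $J(\hat m,\hat w)\le2e_\infty$ and $(\hat m,\hat w)\in\cK^{\rho,S}$. By \eqref{lowerJ} it is a minimizer, which proves a). Moreover, by Proposition \ref{quarter},
\[
J(\hat m,\hat w)=2e_\infty=\lim_{T\to\infty}2e(T/4)=\frac12\lim_{T\to\infty}J_T(m^T,w^T).
\]

\smallskip
{\it Step 2: convergence to the wells.} Fix $q\in(0,q_0)$. For $T\ge\bar T(q)$, \eqref{near} gives $d_2(m^T(\pm T/4),\cM^\pm)<q$. Next fix $t\ge s(q)$. For large $n$, \eqref{near} provides $\mu_n\in\cM^+$ with $d_2(m^{T_n}(t),\mu_n)<q$. Along a subsequence $\mu_n$ converges to an element of the compact set $\cM^+$, so $d_2(\hat m(t),\cM^+)\le q$ by (W1). By symmetry, $d_2(\hat m(-t),\cM^-)\le q$. Since $q$ is arbitrary, the remaining limits in b) follow.
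\end{proof}

\begin{remark}\upshape
The upper bound in \eqref{b} was used only in Lemma \ref{bounded}, to produce one flow of finite energy. It can therefore be replaced by the condition $e_\infty<\infty$. On the other hand, our $s(q)$ is determined by the rate at which $e(s)$ tends to $e_\infty$, which we have not estimated. The cut argument of \cite{cc} bounds $s(q)$ in terms of the behavior of $\cW$ away from the wells; that bound is not part of the statements proved here or there.
\end{remark}

\end{document}
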